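\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\T}{\mathcal{T}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ins}{\operatorname{in}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]

\title{Approximately Mengerian graphs:\\ an excluded gem theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A temporal graph is a graph $G$, possibly with parallel edges, together with a function $\lambda$ that gives each edge a time. Menger's Theorem fails for paths that respect these times: the minimum size $c$ of a temporal $s,t$-cut may exceed the maximum number $p$ of internally disjoint temporal $s,t$-paths. The graphs on which $c=p$ for every $\lambda$ were characterized by Kempe, Kleinberg and Kumar in the simple case, and by Ibiapina and Silva in general.

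We determine, up to a polynomial, how large $c/p$ can be on any given graph. The answer is expressed through \emph{gems of order $k$}, triangular arrangements of $k$ edge disjoint $s,t$-paths that extend the known obstructions. If $G$ contains a gem of order $k$, then some $\lambda$ gives $p=1$ and $c\ge k/2$. If it does not, then $c\le k^{O(1)}p$ for every $\lambda$. Hence a class of graphs satisfies an approximate temporal Menger theorem if and only if it excludes the gems of some order, and in that case the bound is linear.
\end{abstract}

\section{Introduction}

A temporal graph records when the links of a network are available, and a path in it is useful only if it meets its edges in chronological order. The model is used for timetables, communication networks and contact networks (see the survey~\cite{M16}), and much of its theory asks which classical results on connectivity survive this restriction. Menger's Theorem was among the first to be examined. Berman~\cite{B96} showed that its edge version survives and that its vertex version does not.

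Kempe, Kleinberg and Kumar~\cite{KKK} traced the failure to the underlying graph. They called a graph \emph{Mengerian} if the vertex version holds on it under every assignment of times. They proved that a simple graph is Mengerian exactly when it contains no subdivision of the gem, which is a path on four vertices plus a vertex adjacent to all four. Ibiapina and Silva~\cite{IS22} allowed parallel edges, so that a link may be active several times, and showed that there are then three obstructions.

These theorems describe a narrow class. They do not distinguish a graph on which a minimum cut is sometimes one vertex too large from a graph on which cuts and disjoint paths are unrelated. For certifying that a network is or is not robust, an approximate equality is nearly as good as an exact one. In this paper we determine the graphs on which it holds.

\paragraph{Our Results.}
Throughout, $s$ and $t$ are distinct non-adjacent vertices of a graph $G$, which may have parallel edges. A \emph{time-function} $\lambda$ assigns a positive integer to each edge, and a path is \emph{temporal} if the times of its edges are non-decreasing. We write $p=p_{G,\lambda}(s,t)$ for the maximum number of internally vertex disjoint temporal $s,t$-paths. We write $c=c_{G,\lambda}(s,t)$ for the minimum size of a subset of $V(G)\setminus\{s,t\}$ that meets every temporal $s,t$-path. Clearly $p\le c$.

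For $k\ge2$, an \emph{$s,t$-gem of order $k$} is a sequence $P_1,\dots,P_k$ of pairwise edge disjoint $s,t$-paths with the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item Any two of the paths share an internal vertex, and no three do.
\item Let $j<j'$ be different from $i$. When $P_i$ is traversed from $s$, every internal vertex that it shares with $P_j$ comes before every internal vertex that it shares with $P_{j'}$.
\end{enumerate}
The basic example is a triangular grid. It has vertices $s$, $t$ and $v_{i,j}$ for $1\le i<j\le k$, and is the edge disjoint union of the paths
\[P_i=(s,v_{1,i},\dots,v_{i-1,i},v_{i,i+1},\dots,v_{i,k},t).\]
For $k=3$ its underlying simple graph is the gem. Each of the three obstructions of~\cite{IS22} becomes a gem of order three when one edge at $s$ and one edge at $t$ are doubled. Our main result says that large gems are the only reason for a large gap.

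\begin{theorem}\label{main}
There is a polynomial $f$ such that the following holds for all $G$, $s$, $t$ and $k\ge 2$.
\begin{enumerate}
\item If $G$ has an $s,t$-gem of order $k$, then some time-function gives $p=1$ and $c\ge k/2$.
\item If $G$ has no $s,t$-gem of order $k$, then every time-function gives $c\le f(k)\,p$.
\end{enumerate}
\end{theorem}

Thus the worst ratio $c/p$ on $(G,s,t)$ and the largest order of an $s,t$-gem are polynomially related, much as treewidth is related to the size of a largest grid minor. No assumption is made on the degrees, the multiplicities or the lifetime. For classes of graphs we get a dichotomy.

\begin{corollary}\label{cor:classes}
Let $\mathcal C$ be a class of triples $(G,s,t)$. The following are equivalent, where the first three statements range over all members of $\mathcal C$ and all time-functions.
\begin{enumerate}
\item $c\le Kp$ for some constant $K$.
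\item $c$ is bounded by a function of $p$.
\item $c$ is bounded whenever $p=1$.
\item For some $k$, no member of $\mathcal C$ has an $s,t$-gem of order $k$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:approx}
One can compute in polynomial time a number $p^*$ with $p\le p^*\le c$. If $G$ has no $s,t$-gem of order $k$, then $p^*$ is within a factor $f(k)$ of both $p$ and $c$.
\end{corollary}

\paragraph{Related works and remarks.}
Besides being Mengerian, two simple conditions keep $c/p$ small. If all vertices other than $s$ and $t$ have degree at most three, then $c=p$ by Berman's theorem. If $G-\{s,t\}$ has treewidth less than $w$, then $c\le wp$ by Lemma~\ref{lem:tw} below. The first condition allows arbitrary treewidth and the second allows arbitrary degrees, so neither is necessary. Some condition is needed, since $c/p$ is unbounded in general~\cite{KKK}.

Other notions of disjointness lead to other temporal versions of Menger's Theorem~\cite{MMS19,ILMS,IS23}. Computing $p$ or $c$ is NP-hard~\cite{B96,KKK}. The cut problem has been studied further through parameterized complexity~\cite{ZFMN20}, on special classes~\cite{FMNRZ20}, and through approximation, also with deadlines~\cite{HKP23,DL25}.

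Our proof uses the graph minor theory of Robertson and Seymour. It relies on the polynomial bounds of Gorsky, Seweryn and Wiederrecht~\cite{GSW25}, and on the structure theorem of Gorsky, Protopapas and Wiederrecht~\cite{GPW26} for graphs with a distinguished set of vertices. Extracting a tangle from a minimum counter-example is a standard step in Erd\H{o}s--P\'osa arguments (see e.g.~\cite{HJW19}). Section~\ref{sec:clique} is inspired by the packing of spiders of Liu and Thomas~\cite{LT19}, and one step of Lemma~\ref{lem:grid} follows~\cite{DFHT04}. The main new ingredient is Proposition~\ref{prop:core}, an approximate Menger theorem for the case where the vertices at which time matters lie along a few faces of a surface.

The polynomial $f$ inherits a very large degree from the structure theorems, and we do not know the true bound.

\begin{problem}
Does the absence of an $s,t$-gem of order $k$ imply $c=O(k)\,p$?
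\end{problem}

Section~\ref{sec:defs} contains the definitions and the results that we quote. Section~\ref{sec:nec} proves the first part of Theorem~\ref{main} (excluding a gem is necessary), Section~\ref{sec:suf} proves the second part (it is sufficient), and Section~\ref{sec:cons} derives the corollaries.

\section{Basic Definitions and Terminology}\label{sec:defs}

We write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$. Every temporal $s,t$-walk contains a temporal $s,t$-path. A set of vertices \emph{contains} a temporal $s,t$-path if it contains all internal vertices of that path. We use the following standard fact.

\begin{lemma}[see \cite{RS5}]\label{lem:tw}
Let $\mathcal F$ be a family of non-empty connected vertex sets in a graph of treewidth less than $w$. If at most $\nu$ members of $\mathcal F$ are pairwise disjoint, then some set of at most $w\nu$ vertices meets every member. If the union of any two members is connected, then $w$ vertices suffice.
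\end{lemma}

\paragraph{Tangles.}
A \emph{separation} of a graph $J$ is a pair $(A,B)$ with $A\cup B=V(J)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. A \emph{tangle of order $\theta$} is a set $\T$ of separations of order less than $\theta$ that contains exactly one of $(A,B)$ and $(B,A)$ for each such separation, and has no three members with $J[A_1]\cup J[A_2]\cup J[A_3]=J$.

If $|Y|<\theta$, exactly one component of $J-Y$ lies in $B$ for every $(A,B)\in\T$ with $A\cap B=Y$. We call it the \emph{big component}. A set is \emph{small} if it is contained in $A\setminus B$ for some $(A,B)\in\T$. The \emph{rank} $\rk(S)$ is the least order of a member $(A,B)\in\T$ with $S\subseteq A$, or $\theta$ if there is none. This is the rank function of a matroid~\cite{RS10}, whose independent sets are called \emph{free}. By Menger's Theorem, if $S$ is free and $S\subseteq A$ with $(A,B)\in\T$, then $J[A]$ has $|S|$ disjoint paths from $S$ to $A\cap B$.

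If $C\subseteq A$ for some $(A,B)\in\T$ of order $\rk(C)$, then $J-C$ inherits a tangle of order $\theta-\rk(C)$. The big component of $J-C-Y$ is the one containing the big component of $J-(A\cap B)-Y$. Deleting $C$ does not increase ranks, and it decreases them by at most $\rk(C)$. We always equip $J-C$ with this tangle.

A \emph{model} of a graph is a family of disjoint connected \emph{branch sets} that witnesses it as a minor. A model of $K_n$ is \emph{central} if, for every $Y$ with $|Y|<n$, the branch sets that miss $Y$ lie in the big component of $J-Y$. Central models of the $n\times n$ grid and central $n$-walls are defined in the same way, with rows and horizontal paths in place of branch sets.

\begin{theorem}[{\cite[(5.3)]{RS13}}]\label{thm:link}
Let $S$ be a free set of size $2m$ in a graph with a central model of $K_{3m}$. For every partition of $S$ into pairs, there are disjoint paths joining the pairs.
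\end{theorem}

\paragraph{Flat walls.}
We use walls, subwalls and flat walls as defined in~\cite{KTW18}. Let $W$ be flat in $J$, and let $O$ be the outer cycle of a subwall, disjoint from the outer cycle of $W$. Let $\ins(O)$ be the set of vertices reachable in $J-V(O)$ from the part of $W$ strictly inside $O$. The \emph{compass} of $O$, or of the subwall, is the subgraph induced by $\ins(O)\cup V(O)$. We need two standard consequences of flatness.
\begin{enumerate}[label=(F\arabic*)]
\item $\ins(O)$ has no vertex of $W$ outside $O$. Hence disjoint cycles have disjoint or nested compasses, according to their position in $W$.
\item Suppose that a horizontal and a vertical path of $W$ pass through the middle of the subwall. In the compass, every path between the two vertices at which the first leaves the subwall meets every path between the two vertices at which the second leaves it.
\end{enumerate}

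\begin{theorem}[Flat Wall Theorem~\cite{RS13,KTW18}]\label{thm:flat}
Let $W$ be a central wall in $J$ of order at least $49152n^{24}(40n^2+r)$. Either $J$ has a central model of $K_n$, or there is a set $A$ of at most $12288n^{24}$ vertices such that some $r$-subwall of $W$ avoids $A$ and is flat in $J-A$.
\end{theorem}

\paragraph{Near-embeddings.}
A \emph{$(g,b,d)$-near-embedding} of $J$ places some vertices of $J$, the \emph{nodes}, on a surface of Euler genus at most $g$, and divides $J$ into edge disjoint subgraphs, the \emph{cells}. Each cell is assigned a closed disk. The disks meet one another only in nodes, no node is interior to a disk, and the nodes of a cell are those on the boundary of its disk. A vertex that is not a node belongs to one cell only.

At most $b$ cells, pairwise disjoint, are \emph{vortices}. The other cells are \emph{ordinary} and have at most three nodes. A vortex with nodes $x_1,\dots,x_m$ in cyclic order has a path-decomposition with \emph{bags} $B_1,\dots,B_m$, where $x_i\in B_i$ and $|B_i\cap B_{i+1}|\le d$. We call $B_i$ the bag of $x_i$.

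The \emph{guard} of an ordinary cell is its set of nodes. The guard of $B_i$ is $\{x_i\}\cup(B_i\cap(B_{i-1}\cup B_{i+1}))$, which has at most $2d+1$ vertices. The \emph{interior} of an ordinary cell or of a bag is its vertex set minus its guard. All neighbors of an interior lie in the guard. A near-embedding \emph{respects} a tangle if all interiors are small.

\begin{theorem}[\cite{GSW25,GPW26}]\label{thm:structure}
For all $n$ and $r$ there are integers $a$ and $\theta_0$, bounded by a polynomial in $n+r$, with the following property. For every graph $J$ with a tangle of order at least $\theta_0$ and every $R\subseteq V(J)$, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $J$ has a central model of $K_n$.
\item $J$ has a central model of the $r\times r$ grid in which every branch set meets $R$.
\item For some set $A$ of at most $a$ vertices, the big component of $J-A$ is disjoint from $R$.
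\item For some set $A$ of at most $a$ vertices, $J-A$ has an $(a,a,a)$-near-embedding that respects the tangle and in which every vertex of $R\setminus A$ belongs to a vortex.
\end{enumerate}
If $R=\emptyset$, then one may require (a) or (d).
\end{theorem}

The last sentence is the local structure theorem of~\cite{RS16} with the bounds of~\cite[Theorem~15.1]{GSW25}. The rest is a weak form of the local structure theorem of~\cite[Section~5]{GPW26}: outcome (b) keeps only a grid minor of their red flat mesh, and (d) keeps only part of their blank layout. Both results are stated there for walls or meshes. They apply to tangles because every tangle of polynomially large order has a large central wall~\cite{CC16,KTW20}. Parallel edges play no role in them.

\section{Proof of necessity in Theorem~\ref{main}}\label{sec:nec}

We first treat a graph that consists of a gem and nothing else.

\begin{lemma}\label{lem:gem}
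Let $G$ be the union of an $s,t$-gem $P_1,\dots,P_k$. Give increasing times to the edges of $P_1$ from $s$ to $t$, then to those of $P_2$, and so on. Then $p=1$ and $c\ge k/2$.
\end{lemma}

\begin{proof}
Each $P_i$ is temporal and no vertex is internal to three of them, so $c\ge k/2$.

Let $P$ and $P'$ be temporal $s,t$-paths whose first edges belong to $P_i$ and $P_j$, respectively, with $i\le j$. If $i=j$, they have the same first edge, so assume $i<j$. Let $P_j^*$ be the initial segment of $P_j$ that ends at the last internal vertex shared with $P_{j-1}$. By (G2), it contains every internal vertex that $P_j$ shares with a path of smaller index, and none shared with a path of larger index. At each internal vertex of $P_j^*$, the only later edge is therefore the next edge of $P_j$. So $P'$ begins with $P_j^*$.

Along $P$, the index of the path containing the current edge never decreases. Let $l$ be the largest index below $j$ that occurs. The edges of $P$ in $P_l$ form a subpath of $P_l$. Its first vertex is $s$ or lies on a path of index less than $l$. Its last vertex is $t$ or lies on a path of index at least $j$. By (G1) and (G2), this subpath contains an internal vertex of $P_j$. That vertex lies on $P_j^*$, so $P$ and $P'$ are not disjoint.
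\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
We extend the time-function as in~\cite{IS22}. Give the edges of the gem the times $2,\dots,m$ in the order of Lemma~\ref{lem:gem}. Give time $1$ to the other edges at $t$, and time $m+1$ to all remaining edges. The first edge of a temporal $s,t$-path is not incident with $t$, so its time is at least $2$. The last edge has time at most $m$. Hence every temporal $s,t$-path lies in the gem, and Lemma~\ref{lem:gem} applies.
\end{proof}

\section{Proof of sufficiency in Theorem~\ref{main}}\label{sec:suf}

The idea is as follows. A vertex of degree at most three, or a piece of the graph attached by at most three edges, behaves like a vertex of an ordinary digraph, where Menger's Theorem holds. We call the remaining vertices red. If a central clique or grid is well supplied with red vertices, we build a gem (Sections~\ref{sec:clique} and~\ref{sec:grid}). Otherwise Theorem~\ref{thm:structure} confines the red vertices to a few vortices. We begin with that case.

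\subsection{Networks over nearly embedded graphs}

Let $H$ be a graph and $R\subseteq V(H)$. A \emph{network over $(H,R)$} is a digraph $D$ with a source $s$ and a sink $t$, not joined by an arc, together with a map $\pi\colon V(D)\setminus\{s,t\}\to V(H)$ such that:
\begin{enumerate}[label=(N\arabic*)]
\item the ends of each arc not incident with $s$ or $t$ have equal or adjacent images;
\item each vertex outside $R$ has exactly one preimage;
\item if $\pi(a)=\pi(a')$ and $a'$ is reachable from $a$, then it is reachable by a path all of whose vertices have this image.
\end{enumerate}
A \emph{route} is the image of the internal vertices of an $s,t$-path of $D$. Let $\nu(D)$ be the maximum number of disjoint routes, and let $\tau(D)$ be the minimum size of a set meeting all routes. If no route meets $R$, then $\tau(D)=\nu(D)$ by Menger's Theorem.

A path is \emph{tidy} if the vertices with any given image are consecutive on it. By (N3), every $s,t$-walk can be turned into a tidy $s,t$-path without enlarging its image.

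\begin{proposition}\label{prop:core}
Let $D$ be a network over $(H,R)$. Suppose that $H$ has a $(g,b,d)$-near-embedding in which every vertex of $R$ belongs to a vortex and no interior contains a route. Then $\tau(D)\le (g+b+d+2)^{O(1)}\,\nu(D)$.
\end{proposition}

The \emph{frame} of a near-embedding is the following graph $Q$, embedded in the same surface. Its vertices are the nodes. The nodes of each ordinary cell are pairwise joined by edges drawn in its disk. The nodes of each vortex are joined by a cycle, called a \emph{cuff}, that follows the boundary of its disk and bounds a face. (A cuff may have length one or two.) Let $X$ be the set of vertices on cuffs, and let $I=V(Q)\setminus X$.

For $v\in I$, put $\varphi(v)=\{v\}$. If $v$ belongs to a vortex, let $\varphi(v)$ be the set of vertices of $X$ whose bags contain $v$. For all other $v$, put $\varphi(v)=\emptyset$. The \emph{trace} of a set $S$ is $\bigcup_{v\in S}\varphi(v)$. The trace of a connected set is connected in $Q$ or empty.

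We need two facts about frames.

\begin{lemma}\label{lem:radius}
There is $w=O(g+b+1)$ with the following property. Let $Q'$ be obtained from $Q$ by deleting vertices and edges outside the cuffs and contracting connected subsets of $I$. Suppose that $Q'-X$ is a forest, or that there is a vertex $u$ such that every other vertex of $Q'-X$ is adjacent to $u$ or to $X$. Then $Q'$ has treewidth less than $w$.
\end{lemma}

\begin{proof}
The forest case is trivial if $X=\emptyset$. Otherwise, in that case every face of $Q'$ is incident with $X$, because a forest does not separate the surface.

In both cases, add a vertex in each face, adjacent to the vertices on its boundary. Add a root adjacent to the new vertices in the cuff faces, and to $u$ if it is given. The resulting graph has Euler genus at most $g+2b$ and radius at most four. A graph of Euler genus $g'$ and radius $\rho$ has treewidth $O((g'+1)\rho)$~\cite{E00}.
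\end{proof}

\begin{lemma}\label{lem:exits}
Let $K_1,\dots,K_m$ be disjoint connected subsets of $I$. There is a set $Y\subseteq X$ with $|Y|\le4(m+g+b)$ such that, for all $i\ne j$, every path of $Q-K_i$ from $X\cap N(K_i)$ to $K_j$ meets $Y$.
\end{lemma}

\begin{proof}
By expanding each vertex of $X$ into a subpath of its cuff, we may assume that it is incident with at most one edge outside the cuff. Call the vertices of $X\cap N(K_i)$ the \emph{feet} of $K_i$. Call a subpath of a cuff between two consecutive feet, possibly of different sets, a \emph{gap}. We may assume that there is a foot.

For each $i$, take a tree spanning $K_i$ and its feet that uses no cuff edge, and contract it to a vertex $z_i$. The vertices $z_i$, with the gaps as edges, form an embedded multigraph $\Gamma$. Each gap has a cuff face on exactly one side. Call it \emph{trivial} if the face of $\Gamma$ on its other side is a disk bounded by this gap alone.

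Let $e_0$ and $e_1$ be the numbers of trivial and non-trivial gaps. At most $b+e_0+e_1/2$ faces of $\Gamma$ are disks, and every other face has non-positive Euler characteristic. So
\[2-g\le m-(e_0+e_1)+b+e_0+e_1/2,\]
which gives $e_1\le2(m+g+b)$. Let $Y$ consist of the ends of the non-trivial gaps.

Fix $i$. Let $\Omega$ consist of the feet of $K_i$ outside $Y$, the internal vertices of the trivial gaps at $z_i$, and the vertices of $Q$ drawn in the disks that these gaps bound. Both gaps at a foot outside $Y$ are trivial loops at $z_i$. Hence $N(\Omega)\subseteq K_i\cup Y$. As $\Omega$ is disjoint from $K_j$ for $j\ne i$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
We may assume that there is a route. Form $D'$ from $D$ by deleting the vertices mapped into interiors of ordinary cells, and adding an arc from $a$ to $a'\neq a$ whenever $D$ has an $a,a'$-path whose internal vertices were all deleted. By (N2) we may regard $I$ as a subset of $V(D')$.

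The trace of a walk of $D'$ is the trace of its image. It is connected in $Q$ or empty, and it is non-empty for $s,t$-walks. Let $\nu^*$ be the maximum number of disjoint traces of $s,t$-paths. Let $\tau^*$ be the minimum size of a subset of $V(Q)$ that meets them all.

A route that meets a bag also meets its guard, so $\tau(D)\le(2d+1)\tau^*$. Conversely, $\nu^*$ disjoint traces give $\nu^*$ tidy paths of $D$ whose routes can meet only in interiors of ordinary cells. A route meeting such an interior contains a node of the cell. So at most three routes meet it, and of any two of them, one contains a single node and therefore has an end in the interior. Charge each intersecting pair to such a route. No route is charged more than four times, so the intersection graph is $9$-colorable and $\nu^*\le9\nu(D)$.

It remains to bound $\tau^*$ in terms of $\nu^*$. Let $F$ be the maximum value of a fractional packing of the traces. By duality, it is also the minimum weight of a fractional cover. We bound $\tau^*$ by $F$, and then $F$ by $\nu^*$.

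Say that an arc \emph{enters} $x\in X$ if the image of its head lies in the bag of $x$ and the image of its tail does not. The head of such an arc is mapped into the guard, unless the tail is $s$. So a tidy path enters each $x$ at most $\mu=2d+2$ times.

\begin{claim}\label{cl:exit}
Let $Z\subseteq I$, and let $U,U'$ partition $I\setminus Z$ so that $D'$ has no arc from $U$ to $U'$. Let $K_1,\dots,K_m$ be distinct sets, each a component of $Q[U]$ or of $Q[U']$, and let $Y$ be given by Lemma~\ref{lem:exits}. Let $P$ be a path of $D'$ from $K_i$ to $K_j$, where $i\ne j$, with no internal vertex in $K_i\cup K_j$. If $K_i\subseteq U$ or $K_j\subseteq U'$, then $P$ meets $Z$ or enters a vertex of $Y$.
\end{claim}

\begin{proof}
Suppose $K_i\subseteq U$; the other case is symmetric. The second vertex of $P$ is not in $U'$. It is not in $U$ either, since it would then belong to $K_i$. So it lies in $Z$, or its trace contains a vertex of $X\cap N(K_i)$. In the latter case the trace of the rest of $P$ is connected in $Q-K_i$ and reaches $K_j$, so it meets $Y$.
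\end{proof}

\begin{claim}\label{cl:cover}
$\tau^*\le3F+6wF+4(6wF+g+b)$.
\end{claim}

\begin{proof}
Let $y$ be a fractional cover of weight $F$. For $a\in V(D')$, let $\ell(a)$ be the minimum $y$-weight of the trace of an $s,a$-walk, or $\infty$ if there is none. Then $\ell(s)=0$ and $\ell(t)\ge1$. For $\xi\in[1/3,2/3]$, put
\[Z_0=\{a\in I:\ \xi\le\ell(a)<\xi+y(a)\}.\]
For a uniformly random $\xi$, the expected size of $Z_0$ is at most $3F$. Fix $\xi$ with $|Z_0|\le 3F$. Let $U=\{a\in I:\ell(a)<\xi\}$ and $U'=I\setminus(U\cup Z_0)$. There is no arc from $U$ to $U'$.

Let $P$ be an $s,t$-path avoiding $Z_0$. Its \emph{lower segment} runs from $s$ to the first vertex with $\ell\ge\xi$. That vertex is not in $I$, for otherwise it would be in $Z_0$. Its \emph{upper segment} consists of the vertices after the last vertex with $\ell<\xi$. The trace of the lower segment lies in $X\cup U$, the trace of the upper segment lies in $X\cup U'$, and each has $y$-weight at least $1/3$.

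In $Q[X\cup U]$, contract each component of $Q[U]$. The result has treewidth less than $w$ by Lemma~\ref{lem:radius}, and at most $3F$ traces of lower segments are pairwise disjoint in it. By Lemma~\ref{lem:tw}, some set of at most $3wF$ vertices of $X$ and components of $Q[U]$ meets all lower segments. The same holds for upper segments and $Q[U']$.

Let $X_0$ be the set of vertices of $X$ so chosen, and let $K_1,\dots,K_m$ be the chosen components. Then $|X_0|+m\le6wF$. Take $Y$ from Lemma~\ref{lem:exits}. If the trace of $P$ avoids $Z_0\cup X_0$, then $P$ visits some $K_i\subseteq U$ and later some $K_j\subseteq U'$. By Claim~\ref{cl:exit} its trace meets $Y$. So $Z_0\cup X_0\cup Y$ meets all traces.
\end{proof}

\begin{claim}\label{cl:congestion}
If $D'$ has $m$ $s,t$-walks such that no vertex of $Q$ lies in more than three of their traces, then $m\le9\mu w\nu^*$.
\end{claim}

\begin{proof}
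Replace the walks by tidy paths, and let $\psi$ be their sum as an integral flow. The flow $\psi/3$ sends at most one unit through each vertex of $I$. By integrality of maximum flows, there is an integral flow of value at least $m/3$ that is at most $\psi$ on every arc and sends at most one unit through each vertex of $I$.

This gives at least $m/3$ paths that are disjoint on $I$, with each vertex of $X$ in at most $3\mu$ traces. Their arcs within $I$ form a forest. By Lemmas~\ref{lem:radius} and~\ref{lem:tw}, at most $w\nu^*$ vertices meet all these traces. Hence $m/3\le3\mu w\nu^*$.
\end{proof}

\begin{claim}\label{cl:pack}
$F\le(g+b+d+2)^{O(1)}\nu^*$.
\end{claim}

\begin{proof}
An optimal fractional packing can be supported on tidy paths. It defines an $s,t$-flow $\psi_0$ of value $F$ in which at most one unit passes through each vertex of $I$, and at most $\mu$ units enter each vertex of $X$.

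Put $M=64\mu$ and $L=16wM$. Consider the polytope of $s,t$-flows of value $F$ that send at most $M$ units through each vertex of $I$, and are at most $\psi_0$ on every arc with an end outside $I$. Let $\psi$ be an extreme point that minimizes the sum of the flow over all arcs. Its support is acyclic, so $\psi$ is a sum of weighted $s,t$-paths, which we call \emph{flow paths}. Each vertex of $Q$ lies in the traces of flow paths of total weight at most $M$, and at most $\mu$ units enter each vertex of $X$.

Call a vertex of $I$ \emph{saturated} if $M$ units pass through it. The arcs of the support that join unsaturated vertices of $I$ form a forest, since flow could be pushed both ways around an undirected cycle of such arcs. Let $Q_0$ be obtained from $Q$ by deleting the saturated vertices, and the edges within $I$ that are not in this forest. By Lemma~\ref{lem:radius}, it has treewidth less than $w$.

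We set aside three kinds of flow paths. The first kind consists of those with no saturated vertex. Their traces are connected in $Q_0$, so by Lemma~\ref{lem:tw} their total weight is at most $Mw\nu^*$.

Every other flow path has a \emph{beginning}, the part strictly between $s$ and its first saturated vertex. It also has an \emph{ending}, the part strictly between its last saturated vertex and $t$. The traces of these parts are empty or connected in $Q_0$, and their total weight is at most $2F$. Apply Lemma~\ref{lem:tw} to the connected sets of $Q_0$ that contain non-empty such traces of total weight more than $L$. We get a set $Z_1$ with $|Z_1|\le2wF/L$ such that each component of $Q_0-Z_1$ contains weight at most $L$. The second kind consists of the flow paths whose traces meet $Z_1$. Their weight is at most $M|Z_1|\le F/8$.

Group the beginnings of the remaining flow paths by the component of $Q_0-Z_1$ that contains their trace. Group the empty beginnings by the saturated vertex that follows them. Group the endings likewise. Each group has weight at most $L$.

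Form a digraph from $D'[I]$ by adding a vertex for each group. A group of beginnings has arcs to the first saturated vertices of its flow paths, and a group of endings has arcs from the last saturated vertices of its flow paths. Disjoint paths from groups of beginnings to groups of endings extend to $s,t$-walks as in Claim~\ref{cl:congestion}. By Menger's Theorem, all such paths are met by a set $Z_2$ of at most $9\mu w\nu^*$ groups and vertices of $I$. The third kind consists of the flow paths that use a vertex of $Z_2$ or belong to a group in $Z_2$. Their weight is at most $L|Z_2|$.

Delete $Z_2$ from the auxiliary digraph. Let $U$ be the set of vertices of $I$ that are then reachable from a group of beginnings, and let $U'=I\setminus(U\cup Z_2)$. There is no arc from $U$ to $U'$. Let $K_1,\dots,K_m$ be the components of $Q[U]$ and of $Q[U']$ that contain a saturated vertex, and take $Y$ from Lemma~\ref{lem:exits}. A flow path that was not set aside has its first saturated vertex in $U$ and its last in $U'$. By Claim~\ref{cl:exit} it enters $Y$. Therefore
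\begin{equation}\label{eq:F}
F\le Mw\nu^*+F/8+L|Z_2|+\mu|Y|.
\end{equation}

To bound $|Y|$ we bound $m$, now using all flow paths. Let $n(P)$ be the number of sets $K_i$ that a flow path $P$ visits. Let $e(P)$ be the number of its vertices in $Z_2$ plus the number of its entries into vertices of $Y$.

For each $K_i\subseteq U$ visited by $P$, consider the subpath from its last vertex in $K_i$ to its next vertex in $K_1\cup\dots\cup K_m$. This subpath exists for all but at most one $i$. These subpaths are internally disjoint, and each contributes to $e(P)$ by Claim~\ref{cl:exit}. The symmetric argument applies to first visits to the sets $K_i\subseteq U'$. Hence $n(P)\le2+2e(P)$.

Each $K_i$ is visited by flow paths of weight at least $M$. Summing over the flow paths gives
\[Mm\le2F+2M|Z_2|+2\mu|Y|.\]
As $M=64\mu$ and $|Y|\le4(m+g+b)$, it follows that
\[\mu|Y|\le F/7+10\mu|Z_2|+5\mu(g+b).\]
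Substituting this in~\eqref{eq:F} proves the claim.
\end{proof}

Claims~\ref{cl:cover} and~\ref{cl:pack} complete the proof of the proposition.
\end{proof}

\subsection{A minimum counter-example}

Fix $k$. We call a number \emph{bounded} if it is at most a polynomial in $k$ that does not depend on the two numbers $\theta$ and $\kappa$ introduced next. We take $\theta$ to be a polynomial in $k$ that is large compared with all bounded numbers used below, and $\kappa\ge6\theta$ to be a polynomial fixed at the end.

We will show that $c\le\kappa p-3\theta$ whenever $p\ge1$ and $G$ has no $s,t$-gem of order $k$. Suppose otherwise, and let $(G,\lambda),s,t$ be a counter-example with the fewest vertices. Put $G_0=G-\{s,t\}$. From now on, ``temporal path'' means temporal $s,t$-path.

\begin{lemma}\label{lem:tangle}
If $|Y|<3\theta$, then exactly one component of $G_0-Y$ contains a temporal path. The separations $(A,B)$ of order less than $\theta$ such that $B\setminus A$ contains a temporal path form a tangle of $G_0$. In this tangle no small set contains a temporal path, and $N(s)$ and $N(t)$ have rank $\theta$.
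\end{lemma}

\begin{proof}
Since $c>\kappa-3\theta\ge3\theta$, some component contains a temporal path. If two do, divide the components into two classes that both contain one. Each class, together with $s$ and $t$, induces a smaller temporal graph, with parameters $p_i\ge 1$ and $c_i$ for $i=1,2$. Then
\[c\le|Y|+c_1+c_2\le\kappa(p_1+p_2)-3\theta\le\kappa p-3\theta,\]
a contradiction.

Given three of the separations in the statement, some temporal path avoids the three sets $A_i\cap B_i$, and hence avoids $A_1\cup A_2\cup A_3$. So they form a tangle. Finally, if $(A,B)$ belongs to it, then $B\setminus A$ contains a neighbor of $s$ and a neighbor of $t$.
\end{proof}

In a graph with a tangle, a \emph{blob} is a small set with at most three edges leaving it. A vertex is \emph{red} if it belongs to no blob. The next lemma turns the counter-example into a network in which only red vertices depend on time.

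\begin{lemma}\label{lem:network}
Let $Z\subseteq V(G_0)$ have bounded size, let $G_1=G_0-Z$, and let $R$ be the set of red vertices of $G_1$. There are a graph $H$ with $R\subseteq V(H)$, a network $D$ over $(H,R)$, and a tangle of $H$ of order at least $\lfloor(\theta-|Z|)/6\rfloor$, such that:
\begin{enumerate}
\item $c\le|Z|+3\tau(D)$ and $\nu(D)\le9p$;
\item no small set of $H$ contains a route;
\item if $H$ has a central model of $K_n$ with $n\ge4$, or of a grid with every branch set meeting $R$, then so does $G_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $V(G_1)\setminus R$ by blobs of minimum total size. If $\delta(S)$ counts the edges leaving $S$, then $\delta(S\setminus S')+\delta(S'\setminus S)\le\delta(S)+\delta(S')$. So one of any two intersecting blobs could be shrunk, and the chosen blobs are disjoint. Split them into their components. From now on, a blob is one of these sets.

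Call the blobs and the red vertices \emph{parts}, and call the edges between different parts \emph{links}. The vertices of $H$ are the parts and the links, and each link is adjacent to the two parts that it joins.

The digraph $D$ has vertices $s$ and $t$, one vertex for each link and each blob, and a vertex $(v,i)$, mapped to $v$, for each red $v$ and each time $i$ up to the maximum of $\lambda$. A red vertex $v$ gives the following arcs:
\begin{itemize}
\item from $(v,i)$ to $(v,i+1)$;
\item both ways between $(v,\lambda(e))$ and $e$, for each link $e$ at $v$;
\item from $s$ to $(v,\lambda(e))$ for each edge $e=sv$, and from $(v,\lambda(e))$ to $t$ for each edge $e=vt$.
\end{itemize}
For distinct links $e,e'$ at a blob $S$, write $e\leadsto e'$ if some temporal walk starts with $e$, ends with $e'$, and has its internal vertices in $S$. The blob gives the following arcs:
\begin{itemize}
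\item from $e$ to $S$ and from $S$ to $e'$, whenever $e\leadsto e'$;
\item from $s$ to a link $e$, if a temporal walk from $s$ has its internal vertices in $S$ and ends with $e$; and symmetrically from links to $t$.
\end{itemize}

If $D$ has arcs from $e$ to $S$ and from $S$ to $e'\ne e$, then $e\leadsto e'$. Indeed, we have $e\leadsto e_1$ and $e_2\leadsto e'$ for some links $e_1,e_2$. Either $e_1=e'$, or $e_2=e$, or $e_1=e_2$ is the third link at $S$, in which case the two walks combine. In particular, times never decrease along a walk of $D$. So $D$ is a network.

No blob contains a temporal path. Hence every temporal path avoiding $Z$ gives a route consisting of links and parts that it visits. Replacing a link by one of its ends, and a blob by the ends of links that it contains, we get $c\le|Z|+3\tau(D)$.

Conversely, every route gives a temporal path that visits only parts of the route and at most two \emph{extra} blobs, one at each end. Every blob that it visits is adjacent to a link of the route. So among the temporal paths given by disjoint routes, at most three visit any blob. Two of them can meet only in a blob that is extra for one of them. Charging the pair to that path, we see as before that the intersection graph is $9$-colorable. This proves (1).

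Now let $Y_H\subseteq V(H)$ with $|Y_H|<(3\theta-|Z|)/6$. Let $Y$ consist of $Z$, the red vertices in $Y_H$, and both ends of each link that is in $Y_H$ or is adjacent to a blob in $Y_H$. Then $|Y|<3\theta$, so some temporal path $P$ avoids $Y$. It avoids all parts in $Y_H$, and its parts and links lie in one component $M$ of $H-Y_H$. So $M$ contains a route.

Suppose that another component contains a route. Let $S$ be the union of the parts of that component and the blobs in $Y_H$. Then $S$ contains a temporal path, its neighborhood in $G_0$ is contained in $Y$, and $P$ avoids $S\cup Y$. This contradicts Lemma~\ref{lem:tangle}, applied to the neighborhood of $S$. So exactly one component of $H-Y_H$ contains a route. As in Lemma~\ref{lem:tangle}, this defines a tangle of $H$ satisfying (2).

For (3), replace each branch set by the union of its parts. This gives a model in $G_1$, since links have degree two in $H$. Given a set $Y'\subseteq V(G_1)$ of size less than the order of the model, let $Y_H$ be the set of parts that meet $Y'$. The component $M$ above contains a branch set, or a row. Its parts form a connected subset of $G_1-Y'$ that contains a temporal path. So this branch set or row lies in the big component of $G_1-Y'$, and then so do all the others that miss $Y'$.
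\end{proof}

\subsection{Gems from cliques}\label{sec:clique}

In the next three lemmas, $J$ is a graph with a tangle $\T$ whose order is large compared with the sets involved. The first lemma moves a separation towards the tangle until prescribed numbers of edges can leave it freely.

\begin{lemma}\label{lem:push}
Let $(A,B)\in\T$ and $S=A\cap B$. Let $m$ assign a positive integer to each vertex of $S$, and write $m(S')$ for the sum over $S'\subseteq S$. One of the following holds.
\begin{enumerate}
\item One can choose $m(x)$ neighbors in $B\setminus A$ of each $x\in S$, all distinct, that together form a free set of $J-A$.
\item There is $(A',B')\in\T$ of order less than $m(S)$, with $A\subseteq A'$ and $B'\subsetneq B$. Moreover, $J[A']$ has edge disjoint paths from $S$, one to each vertex of $A'\cap B'$, that use no edge of $J[A]$, and at most $m(x)$ of them start at $x$.
\end{enumerate}
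\end{lemma}

\begin{proof}
Ranks are taken in $J-A$. For $S'\subseteq S$, let $N'(S')=N(S')\setminus A$. If (1) fails, then by Rado's Theorem some $S_1\subseteq S$ has positive deficiency $m(S_1)-\rk(N'(S_1))$. Choose $S_1$ with maximum deficiency. By the defect form of Rado's Theorem (see~\cite{Sch03}), there is a free set $T$ of size $\rk(N'(S_1))$ obtained by choosing at most $m(x)$ neighbors of each $x\in S_1$.

Take $(A_1,B_1)$ of order $|T|$ in the tangle of $J-A$ with $N'(S_1)\subseteq A_1$. Then $J[A_1]$ has $|T|$ disjoint paths from $T$ onto $A_1\cap B_1$. The separation $(A\cup A_1,\,B_1\cup(S\setminus S_1))$ belongs to $\T$ and has order $|T|+|S\setminus S_1|<m(S)$. Extend the paths back to $S_1$, and add trivial paths at the vertices of $S\setminus S_1$. This gives (2).
\end{proof}

\begin{lemma}\label{lem:split}
Let $T$ be free and $x\in T$. There are a set $A\supseteq T$ of rank $|T|$ and disjoint trees, one containing each vertex of $T$, with the following properties. The tree of $x$ has exactly two vertices outside $A$, every other tree has exactly one, and these vertices are leaves and form a free set of $J-A$.
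\end{lemma}

\begin{proof}
Choose $(A,B)\in\T$ of order $|T|$ with $T\subseteq A$ and $B$ minimal; the separation $(T,V(J))$ is a candidate. Join $T$ to $A\cap B$ by disjoint paths in $J[A]$. Let $m$ be $2$ at the end of the path from $x$, and $1$ elsewhere. Since $T$ is free, the second outcome of Lemma~\ref{lem:push} would contradict the choice of $B$. The first outcome gives the trees.
\end{proof}

A \emph{crossing} is a pair of edge disjoint paths that have four distinct ends and share an internal vertex.

\begin{lemma}\label{lem:crossing}
If $J$ has a red vertex, then there are $(A,B)\in\T$ of order at most three and a crossing whose internal vertices lie in $A$ and whose ends form a free set of $J-A$.
\end{lemma}

\begin{proof}
Let $v$ be red. Consider the separations $(A,B)\in\T$ of order at most three with $v\in A$ such that $J[A]$ has edge disjoint paths from $v$, one to each vertex of $A\cap B$. The separation $(\{v\},V(J))$ is one of them. Choose one with $B$ minimal.

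As $v$ is in no blob, no set of at most three edges separates it from $A\cap B$ in $J[A]$. By augmenting the given paths, we get four edge disjoint paths in $J[A]$ from $v$ to $A\cap B$, possibly trivial, with $m(x)\ge1$ of them ending at each $x\in A\cap B$. The second outcome of Lemma~\ref{lem:push} contradicts the choice of $B$. So the paths extend by one edge each to four distinct vertices that form a free set of $J-A$.

Orient the paths away from $v$, discard directed cycles, and decompose what remains into four paths $L_1,\dots,L_4$ from $v$. Let $z$ be the last vertex, in a topological order, that lies on two of them, say on $L_1$ and $L_2$. The parts of $L_1$ and $L_2$ after $z$ meet nothing else.

Going back from $z$ along $L_1$ and out along $L_3$ gives a walk to the end of $L_3$. Going back along $L_2$ and out along $L_4$ gives a walk to the end of $L_4$. These walks are edge disjoint; shorten them to paths. Appending the final parts of $L_1$ and $L_2$ at $z$ gives the crossing.
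\end{proof}

We return to the counter-example.

\begin{lemma}\label{lem:clique}
There is a bounded $n\ge 4$ such that, if $G_0$ has a central model of $K_n$, then $G_0-Z$ has no red vertex for some set $Z$ of bounded size.
\end{lemma}

\begin{proof}
We try to collect $\binom k2$ crossings, one per round. Each end of a crossing has an \emph{arm}, which is a tree that meets the crossing only in that end. The crossings are pairwise disjoint, and each arm is otherwise disjoint from all crossings and all other arms.

We also maintain a set $C$ of bounded rank, initially empty, and put $J=G_0-C$. The crossings and arms lie in $C$, except for some leaves of arms, which we call \emph{tips}. At the start of a round every arm has eight tips, and the set $T$ of all tips is free in $J$.

Suppose that $J-T$ has no red vertex. Take a separation $(A,B)$ of bounded order in the tangle of $G_0$ with $C\cup T\subseteq A$, and let $Z=A\cap B$. In $G_0-Z$ the set $A\setminus B$ is a blob, and every blob of $J-T$ restricts to a blob. So $Z$ is as required.

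Otherwise, apply Lemma~\ref{lem:crossing} to $J-T$. We get a separation $(A,B)$ of order at most three and a new crossing with set of ends $T'$. The set $T'$ is free in $J-T-A$, and hence in $J-A$. The neighbors of $A\setminus B$ in $J$ lie in $(A\cap B)\cup T$. So a separation of $J-A$ with $T$ on its small side extends to one of $J$ whose order is larger by at most three. Thus $T$ has rank at least $|T|-3$ in $J-A$, and $T'$ extends to a free set of $J-A$ that contains all but at most seven vertices of $T$.

Add $A$ to $C$, remove the lost tips from their arms, and give the new crossing four trivial arms. Every arm still has a tip. Now apply Lemma~\ref{lem:split} repeatedly, each time extending the arms by the trees and adding the new set $A$ to $C$, until every arm has eight tips again. A round takes $O(1)$ steps, and each step increases $\rk(C)$ by $O(k^2)$. So $\rk(C)=O(k^4)$ throughout.

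Suppose that all $\binom k2$ rounds succeed. Keep one tip in each arm. By Lemma~\ref{lem:tangle}, the sets $N(s)\setminus C$ and $N(t)\setminus C$ have large rank in $J$. So we can add vertices $s_1,\dots,s_k\in N(s)$ and $t_1,\dots,t_k\in N(t)$ to the kept tips to get a free set of size $2k^2$. If $n\ge\rk(C)+3k^2$, then $J$ has a central model of $K_{3k^2}$, and Theorem~\ref{thm:link} links this set in any pairing.

Index the crossings by the pairs $\{i,j\}$ with $1\le i<j\le k$. In crossing $\{i,j\}$, assign one path to $i$ and the other to $j$. Choose the pairing so that, for each $i$, we get a path from $s_i$ to $t_i$ that runs through the paths assigned to $i$ in increasing order of $j$. Adding $s$ and $t$ gives an $s,t$-gem of order $k$, a contradiction.
\end{proof}

\subsection{Gems from grids}\label{sec:grid}

A red vertex in a flat wall may be red only because it is adjacent to one of the vertices deleted to make the wall flat. The next lemma lets us rule this out.

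\begin{lemma}\label{lem:apex}
Let $J$ have a $(g,b,d)$-near-embedding that respects its tangle. Let $w$ be as in Lemma~\ref{lem:radius}, and let $q=(2d+1)w+3$. Then no central model of the $q\times q$ grid has all its branch sets adjacent to a common vertex outside the model.
\end{lemma}

\begin{proof}
Suppose that $u$ is such a vertex. No interior contains a row, since the model is central. In particular $u$ is not in the interior of an ordinary cell, for then all but three branch sets would lie there. So $\varphi(u)\ne\emptyset$.

For each branch set $S$, contract each component of $Q[\varphi(S)\cap I]$ to a vertex. Delete the other vertices of $I$, except $u$. The trace of $S\cup\{u\}$ is connected, so each contracted vertex is adjacent to $X$ or to $u$. By Lemma~\ref{lem:radius}, the resulting graph has treewidth less than $w$.

Call the union of a row and a column a \emph{cross}. Traces of crosses are non-empty and connected, and so is the union of any two of them. By Lemma~\ref{lem:tw}, some set of at most $w$ vertices meets them all. Each of these vertices either comes from a single branch set, or lies in $X$ and has a bag whose guard meets at most $2d+1$ branch sets. Some cross avoids all these branch sets. That cross meets one of the bags but not its guard, so it lies in an interior, a contradiction.
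\end{proof}

\begin{lemma}\label{lem:grid}
Let $n$ be bounded, and suppose that $G_0$ has no central model of $K_n$. Let $Z$ have bounded size, and suppose that $G_1=G_0-Z$ has a near-embedding with bounded parameters that respects its tangle. Then there is a bounded $r$ such that $G_1$ has no central model of the $r\times r$ grid with a red vertex in every branch set.
\end{lemma}

\begin{proof}
Suppose that there is such a model, with $r$ a sufficiently large polynomial in $k$. We construct a gem in four steps.

\smallskip\noindent\emph{A flat wall.}
An elementary wall is a subcubic subgraph of a grid. So the model contains a central wall of order $\lfloor r/2\rfloor$ in which each vertex of the elementary wall is represented in its own branch set, and each edge runs through two branch sets. Thus every intersection of a horizontal and a vertical path has its own branch set. This set is connected, contains a red vertex, and meets the wall only at that intersection and in the incident subdivided edges.

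By Theorem~\ref{thm:flat}, there are a set $A$ of bounded size, independent of $r$, and a large subwall $W$ that is flat in $J=G_1-A$. By Lemma~\ref{lem:tangle}, $J$ has a free set $T$ consisting of $2k$ neighbors of $s$ and $2k$ further neighbors of $t$.

\smallskip\noindent\emph{A clean block.}
Choose in $W$ an $m\times m$ array of disjoint subwalls of order $100k$, called \emph{blocks}, away from the outer cycle. By (F1), their compasses, extended by paths of $W$, form a model of the $m\times m$ grid in $J$.

Let $q$ be given by Lemma~\ref{lem:apex} for $G_1$. Fix $u\in A$, and mark the blocks whose compasses contain a neighbor of $u$. Suppose that $q(q+1)$ rows of the array have at least $q$ marked blocks each. Choose $q$ of these rows, with at least $q$ rows between consecutive ones, and choose $q$ marked blocks in each. By Menger's Theorem, the chosen blocks of consecutive chosen rows are joined by $q$ disjoint paths through the strip between them. By planarity, these paths preserve the order. This gives a central model of the $q\times q$ grid with every branch set adjacent to $u$, contrary to Lemma~\ref{lem:apex}. So at most $(q^2+2q)m$ blocks are marked.

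Take $m>|A|(q^2+2q+1)+4k$. Then some block has a compass that contains no vertex of $T$ and no neighbor of $A$, and the branch sets of its intersections avoid $A$.

Inside this block, choose an array of $k$ rows and $4k$ columns of disjoint, non-adjacent subwalls of order $13$, called \emph{tiles}. Choose them strictly inside the outer cycle $O$ of a subwall of order $60k$, with $4k$ further disjoint cycles of the block surrounding $O$. Let $R_1,\dots,R_k$, from top to bottom, be the horizontal paths through the centers of the tiles. Let $S_1,\dots,S_{4k}$, from left to right, be the vertical ones.

\smallskip\noindent\emph{A crossing in every tile.}
The paths $R_i$ and $S_j$ leave their common tile by four edges. Add these four edges to the compass of the tile. Let $v$ be a red vertex in the branch set of the central intersection. We claim that this graph has four edge disjoint paths from $v$, one ending with each of the four edges.

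Otherwise, a set of at most three edges separates $v$ from their outer ends. Strictly inside the tile there are four disjoint cycles that surround the center and avoid the branch set of $v$. Each is met by the four halves of $R_i$ and $S_j$. The separating set misses one such cycle $O'$ and one of the four halves. So after its removal the component of $v$ avoids $O'$, and lies in $\ins(O')$. That component has no neighbor in $A$, so at most three edges of $G_1$ leave it. It is small, because it misses most horizontal paths of $W$. This contradicts the fact that $v$ is red.

Combining opposite paths, we get two edge disjoint paths in the compass that can replace the parts of $R_i$ and $S_j$ in the tile. By (F2) they share a vertex.

\smallskip\noindent\emph{The gem.}
Let $z_j$ be the vertex at which $S_j$ leaves $O$ upwards. Since $T$ is free and $W$ is central, $J$ has $4k$ disjoint paths from $T$ to $O$. Stopped at $O$, they avoid $\ins(O)$ and meet all the $4k$ surrounding cycles. A set of fewer than $4k$ vertices misses one of these paths, one of the cycles, and one of the segments of the paths $S_j$ going up from $z_j$. By Menger's Theorem, $J$ therefore has $4k$ disjoint paths from $T$ to $z_1,\dots,z_{4k}$ that meet the compass of $O$ only at their ends.

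Half of these paths start at the chosen neighbors of $s$. Up to reflection, we may assume that $k$ of those end at positions $a_1<\dots<a_k\le2k$, and that $k$ paths from the chosen neighbors of $t$ end at positions $2k<b_1<\dots<b_k$. Let $P_i$ go from $s$ to $z_{a_i}$, down $S_{a_i}$ to $R_i$, along $R_i$ to $S_{b_i}$, up to $z_{b_i}$, and on to $t$.

For $i<j$, the paths $P_i$ and $P_j$ meet internally only in the tile of $R_i$ and $S_{a_j}$, and no other of the paths visits that tile. Reroute them there as in the previous step. The compasses of the tiles are disjoint by (F1), and each $P_i$ meets the other paths in increasing order of index. So $P_1,\dots,P_k$ is an $s,t$-gem of order $k$, a contradiction.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $n$ be given by Lemma~\ref{lem:clique}. We show that the counter-example satisfies $c\le Kp$ for a bounded $K$.

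Suppose first that $G_0$ has a central model of $K_n$. Take $Z$ from Lemma~\ref{lem:clique}, and apply Lemma~\ref{lem:network}. As $R=\emptyset$, we have $\tau(D)=\nu(D)$. So $c\le|Z|+27p$.

Suppose now that there is no such model. By Theorem~\ref{thm:structure} with $R=\emptyset$, there is a set $Z$ of bounded size such that $G_1=G_0-Z$ has a near-embedding with bounded parameters that respects its tangle. Take $r$ from Lemma~\ref{lem:grid}, and $H$, $R$, $D$ from Lemma~\ref{lem:network}. Apply Theorem~\ref{thm:structure} to $H$ and $R$, with parameters $n$ and $r$.

Outcomes (a) and (b) are impossible, by Lemma~\ref{lem:network}(3), our assumption, and Lemma~\ref{lem:grid}. In outcome (c), every route that avoids $A$ lies in the big component of $H-A$ and so avoids $R$. Hence $\tau(D)\le|A|+\nu(D)$. In outcome (d), no interior contains a route, by Lemma~\ref{lem:network}(2). Proposition~\ref{prop:core}, applied to $H-A$ and $D-\pi^{-1}(A)$, gives $\tau(D)\le|A|+k^{O(1)}\nu(D)$. In both cases Lemma~\ref{lem:network}(1) yields $c\le Kp$ with $K$ bounded.

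Choose $\kappa=K+6\theta$. Then $c\le\kappa p-3\theta$, so there is no counter-example. Since $p=0$ implies $c=0$, the theorem holds with $f(k)=\kappa$.
\end{proof}

\section{Classes of Graphs and Approximation}\label{sec:cons}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
The implications from (1) to (2) and from (2) to (3) are immediate. The first part of Theorem~\ref{main} shows that (3) implies (4), and the second part shows that (4) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
Let $p^*$ be the maximum total weight that can be put on temporal $s,t$-paths so that each vertex other than $s$ and $t$ carries weight at most one. Then $p\le p^*\le c$.

To compute $p^*$, form the time-expanded digraph. It has a copy of each vertex for each time that occurs, arcs from each copy to the next copy of the same vertex, and two opposite arcs for each edge at its time. Maximize the flow from the first copy of $s$ to the last copy of $t$, allowing at most one unit in total to enter the copies of each $v\ne s,t$ from copies of other vertices. This linear program has polynomial size. Its value is $p^*$, because every temporal walk contains a temporal path.

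If $G$ has no $s,t$-gem of order $k$, then $p\le p^*\le c\le f(k)\,p$ by Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B96} K.~A. Berman. Vulnerability of scheduled networks and a generalization of Menger's theorem. \emph{Networks} 28:125--134, 1996.

\bibitem{CC16} C.~Chekuri and J.~Chuzhoy. Polynomial bounds for the grid-minor theorem. \emph{J. ACM} 63(5), 2016.

\bibitem{DFHT04} E.~D. Demaine, F.~V. Fomin, M.~Hajiaghayi and D.~M. Thilikos. Bidimensional parameters and local treewidth. \emph{SIAM J. Discrete Math.} 18:501--511, 2004.

\bibitem{DL25} R.~Dondi and M.~Lafond. Novel complexity results for temporal separators with deadlines. In \emph{WADS}, 2025.

\bibitem{E00} D.~Eppstein. Diameter and treewidth in minor-closed graph families. \emph{Algorithmica} 27:275--291, 2000.

\bibitem{FMNRZ20} T.~Fluschnik, H.~Molter, R.~Niedermeier, M.~Renken and P.~Zschoche. Temporal graph classes: a view through temporal separators. \emph{Theoret. Comput. Sci.} 806:197--218, 2020.

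\bibitem{GPW26} M.~Gorsky, E.~Protopapas and S.~Wiederrecht. Quickly excluding an annotated planar graph. In \emph{ICALP}, 2026. Full version: arXiv:2602.06516.

\bibitem{GSW25} M.~Gorsky, M.~T. Seweryn and S.~Wiederrecht. Polynomial bounds for the Graph Minor Structure Theorem. arXiv:2504.02532, 2025.

\bibitem{HKP23} H.~A. Harutyunyan, K.~Koupayi and D.~Pankratov. Temporal separators with deadlines. arXiv:2309.14185, 2023.

\bibitem{HJW19} T.~Huynh, F.~Joos and P.~Wollan. A unified Erd\H{o}s--P\'osa theorem for constrained cycles. \emph{Combinatorica} 39:91--133, 2019.

\bibitem{ILMS} A.~Ibiapina, R.~Lopes, A.~Marino and A.~Silva. Menger's Theorem for temporal paths (not walks). arXiv:2206.15251, 2022.

\bibitem{IS22} A.~Ibiapina and A.~Silva. Mengerian graphs: characterization and recognition. arXiv:2208.06517, 2022.

\bibitem{IS23} A.~Ibiapina and A.~Silva. Snapshot disjointness in temporal graphs. arXiv:2302.06653, 2023.

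\bibitem{KTW18} K.~Kawarabayashi, R.~Thomas and P.~Wollan. A new proof of the flat wall theorem. \emph{J. Combin. Theory Ser. B} 129, 2018.

\bibitem{KTW20} K.~Kawarabayashi, R.~Thomas and P.~Wollan. Quickly excluding a non-planar graph. arXiv:2010.12397, 2020.

\bibitem{KKK} D.~Kempe, J.~Kleinberg and A.~Kumar. Connectivity and inference problems for temporal networks. \emph{J. Comput. Syst. Sci.} 64:820--842, 2002.

\bibitem{LT19} C.-H. Liu and R.~Thomas. Excluding subdivisions of bounded degree graphs. \emph{J. Combin. Theory Ser. B} 134:1--35, 2019.

\bibitem{MMS19} G.~B. Mertzios, O.~Michail and P.~G. Spirakis. Temporal network optimization subject to connectivity constraints. \emph{Algorithmica} 81:1416--1449, 2019.

\bibitem{M16} O.~Michail. An introduction to temporal graphs: an algorithmic perspective. \emph{Internet Math.} 12:239--280, 2016.

\bibitem{RS5} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41:92--114, 1986.

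\bibitem{RS10} N.~Robertson and P.~D. Seymour. Graph minors. X. Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B} 52:153--190, 1991.

\bibitem{RS13} N.~Robertson and P.~D. Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63:65--110, 1995.

\bibitem{RS16} N.~Robertson and P.~D. Seymour. Graph minors. XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B} 89:43--76, 2003.

\bibitem{Sch03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{ZFMN20} P.~Zschoche, T.~Fluschnik, H.~Molter and R.~Niedermeier. The complexity of finding small separators in temporal graphs. \emph{J. Comput. Syst. Sci.} 107:72--92, 2020.

\end{thebibliography}

\end{document}
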